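# Seeding a knockout tournament is NP-hard even in the Bradley–Terry model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vu, Altman and Shoham (2009) left open the complexity of optimally seeding a balanced knockout tournament when the winning probabilities are monotone in a ranking of the players. We prove that the problem is strongly NP-hard, even in the Bradley–Terry (Elo) model with the strongest player as favorite. For general monotone probabilities, we prove that the optimum is NP-hard to approximate within a factor $2^{n^{1-\varepsilon}}$. This exponent is essentially optimal when the probabilities have polynomially bounded denominators. Both reductions have a step resembling the block-isolation idea of Liu, Peng, Wang and Xiao.

## 1. Introduction

### The problem

There are $n=2^h$ players, one of whom is the *favorite* $v$. Player $i$ beats player $j$ with rational probability $P(i,j)$, independently of other matches. We have $P(i,j)+P(j,i)=1$ and $P(i,i)=1/2$.

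A *bracket* places the players bijectively on the leaves of a perfect binary tree. A *block* is the set of players below one node, together with its sub-bracket. Let $\mathrm{win}(\sigma)$ be the probability that $v$ wins bracket $\sigma$, and let $\mathrm{OPT}=\max_\sigma \mathrm{win}(\sigma)$.

*Probabilistic Tournament Fixing* (PTF) asks whether $\mathrm{OPT}\ge t$ for a given rational $t$. It is in NP, since the usual bottom-up recursion computes $\mathrm{win}(\sigma)$ exactly in polynomial time.

The matrix $P$ is *monotone* if there is a linear order $\prec$ ("weaker than") such that
$$i\preceq i'\quad\Longrightarrow\quad P(i,j)\le P(i',j)\quad\text{for all }j.$$
This is also called strong stochastic transitivity. Its best-known special case is the *Bradley–Terry model*, in which players have strengths $w_i>0$ and $P(i,j)=w_i/(w_i+w_j)$.

### Best previous results

- Vu, Altman and Shoham [8] proved PTF NP-hard for general matrices. They also proved hardness when monotonicity may be violated by an additive $\varepsilon>0$, and **left the monotone case open** (see also the survey [7]). The relaxation is substantial: every matrix with entries within $\varepsilon/2$ of $1/2$ satisfies the displayed inequalities up to $\varepsilon$.
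- Aziz et al. [1] proved hardness for deterministic outcomes. This excludes any multiplicative approximation for general matrices.
- Liu, Peng, Wang and Xiao [5] proved that the deterministic problem stays hard when both neighborhoods of the favorite are acyclic. They do not consider probabilities. Deterministic hardness does not reach the monotone case, because a deterministic monotone instance is acyclic and hence trivial.
- Horen and Riezman [4] analyzed monotone instances with four and eight players. Parameterized algorithms are known for nearly acyclic deterministic instances [9] and for such instances with few uncertain matches [2].

I know of no earlier hardness result for monotone or Bradley–Terry PTF. This account is from memory, as I could not search the literature.

### New results

**Theorem 1.** There is a constant $c$ such that PTF is NP-complete on Bradley–Terry instances with integer strengths at most $n^c$ in which the favorite is the unique strongest player. On these instances it is NP-hard to distinguish $\mathrm{OPT}\ge t$ from $\mathrm{OPT}\le t-n^{-c}$.

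This settles the question of [8]. It also rules out a fully polynomial approximation scheme unless P = NP.

**Theorem 2.** Fix $\varepsilon,\delta\in(0,1/2)$. On monotone instances it is NP-hard to approximate $\mathrm{OPT}$ within a factor $2^{n^{1-\varepsilon}}$. This holds even if all entries lie in $\{0,1\}\cup[\frac12-\delta,\frac12+\delta]$ and have a common denominator at most $n$.

**Theorem 3.** On monotone instances one can decide in polynomial time whether $\mathrm{OPT}>0$. If all nonzero entries are at least $n^{-O(1)}$, one can find in polynomial time a bracket within a factor $2^{O(n\log n)}$ of optimal.

### A similar idea in the source paper

The hardness proofs of [5] rest on *block isolation*. An $m$-player instance is padded to $4m$ players by adding the favorite, $2m-1$ harmless players, and a group of $m$ players headed by a rival. The favorite needs the winner of the embedded instance to eliminate the rival in a semifinal. A counting argument with no slack forces the embedded instance to play by itself.

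Section 2 has the same layout with the same sizes. In the Bradley–Terry model no outcome is impossible, so an inequality, rather than a counting argument, shows that isolation is optimal. Section 3 uses a similar exact counting argument to isolate many instances at once.

The only external facts we use are the NP-completeness of 3-SAT and of numerical three-dimensional matching [3], and the standard correspondence between outcomes and binomial trees [6].

## 2. Proof of Theorem 1

We first show that a balancing problem on brackets is hard. We then show that it governs the expected strength of a Bradley–Terry winner. Finally, block isolation converts expected strength into the favorite's winning probability.

### 2.1 A balancing problem

Suppose the players have integer *scores* $s_j$. For a block $B$, put
$$s(B)=\sum_{j\in B}s_j,\qquad J(B)=\frac{s(B)^2}{|B|}.$$
The *imbalance* of a bracket $\tau$ is
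$$I(\tau)=\sum_{\text{blocks }B,\ |B|\ge2}J(B).$$

In *numerical three-dimensional matching* (N3DM), we are given three lists $(x_i),(y_i),(z_i)$ of $q$ integers each. We must split them into $q$ zero-sum triples, each with one entry from each list. This is NP-complete even with unary numbers [3, problem SP16]. (Subtract the usual target sum from the third list.)

**Lemma 4.** From a unary N3DM instance one can compute in polynomial time a power of two $m\ge8$, integer scores $s_1,\dots,s_m$ of absolute value $O(m^2)$, and an integer $I_0$ such that:

- in a yes-instance, $\min_\tau I(\tau)\le I_0$;
- in a no-instance, $\min_\tau I(\tau)\ge I_0+3/4$.

*Proof.* **Symmetrizing.** Let $D\ge1$ bound the absolute values of the input numbers. Let $p$ be the least power of two with $p\ge\max(2q,D)$. Form three lists
$$a:\ \pm(x_i+4D),\qquad b:\ \pm(y_i+8D),\qquad c:\ \pm(z_i-12D),$$
and pad each with zeros to length $p$. Label each entry $+1$ or $-1$ according to the sign chosen, and label the padding $0$.

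The labels $e_1,e_2,e_3$ of a zero-sum triple satisfy $e_1+2e_2=3e_3$, because the original numbers contribute at most $3D$ in absolute value. Reducing modulo 3 gives $e_1=e_2$, and hence $e_1=e_2=e_3$. So the new instance is solvable exactly when the original one is. If solvable, it has a solution whose triples come in opposite pairs $(a,b,c)$ and $(-a,-b,-c)$.

**Scores.** Put $R=39p$, which bounds all $|a_i|$, $|b_i|$ and $|3c_i|$. Put $M=13pR$ and $m=4p$. For each $i\le p$, create four players, of types 1 to 4, with scores
$$2M+a_i,\qquad -M+b_i,\qquad 3M+3c_i,\qquad -4M.$$
Define
$$I_0=pM^2+M\sum_i(a_i+b_i-3c_i)+6\sum_i c_i^2.$$
Then $I_0\le pM^2+4pMR$.

Call a four-player block a *quartet*. If its two pairs have score sums $\xi$ and $\xi'$, then the quartet and its pairs contribute
$$f=\tfrac12\xi^2+\tfrac12\xi'^2+\tfrac14(\xi+\xi')^2$$
to the imbalance. Call the quartet *proper* if its pairs have types $\{1,2\}$ and $\{3,4\}$. In that case $\xi=M+a+b$ and $\xi'=-M+3c$, so
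$$f=M^2+M(a+b-3c)+6c^2+\tfrac34(a+b+c)^2. \tag{1}$$

**Yes-instances.** Make a proper quartet from each solution triple, and make the quartets of opposite triples siblings. Every block of size at least 8 then has score sum zero. By (1), $I=I_0$.

**No-instances.** If all quartets are proper, they split the three lists into triples. Some triple has nonzero sum, so (1) gives $I\ge I_0+3/4$.

Suppose instead that some quartet is improper. Consider sums of two of the coefficients $2,-1,3,-4$, with repetition allowed. Such a sum is never $0$. It equals $1$ only for types $\{1,2\}$, and $-1$ only for types $\{3,4\}$. Thus every pair has $|\xi|\ge M-2R$, and every quartet has $f\ge(M-2R)^2$.

In an improper quartet, either some pair has $|\xi|\ge2(M-2R)$, or $|\xi+\xi'|\ge2(M-2R)$. In both cases $f\ge2(M-2R)^2$. Therefore
$$I\ge(p+1)(M-2R)^2\ge(p+1)M^2-8pMR,$$
and $I-I_0\ge M(M-12pR)\ge1$. ∎

### 2.2 The expected strength of the winner

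Let $e(B)$ denote the expected strength of the winner of a block $B$ in the Bradley–Terry model.

**Lemma 5.** Let $\tau$ be a bracket on a set $Q$ of $m=2^k$ players. Suppose their strengths are $w_j=C+s_j$, where $|s_j|\le S$ and $C\ge2S>0$. Then
$$0\le e(\tau)-C-\frac{s(Q)}m\le\frac{2kS^2}{C} \tag{2}$$
and
$$\left|e(\tau)-\kappa+\frac{I(\tau)}{2mC}\right|\le\frac{4mS^3}{C^2}, \tag{3}$$
where
$$\kappa=C+\frac{s(Q)}m+\frac{(k+1)\sum_j s_j^2-J(Q)}{2mC}$$
does not depend on $\tau$.

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. The winner of a match between $i$ and $j$ has expected strength
$$\frac{w_i^2+w_j^2}{w_i+w_j}=\frac{w_i+w_j}{2}+\gamma_{ij},\qquad\text{where }\gamma_{ij}=\frac{(s_i-s_j)^2}{2(w_i+w_j)}.$$
Since $w_i+w_j\ge C$, we have $0\le\gamma_{ij}\le2S^2/C$.

For a block $B$ with halves $B_1,B_2$, let $g(B)$ be the expectation of $\gamma_{ij}$, where $i,j$ are the winners of the halves. Then $e(B)=\frac12(e(B_1)+e(B_2))+g(B)$. Unrolling this recursion gives
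$$e(\tau)=C+\frac{s(Q)}m+\frac1m\sum_{|B|\ge2}|B|\,g(B). \tag{4}$$
The blocks of each size partition $Q$, so (2) follows.

Every match probability is within $S/C$ of $1/2$. Couple the $|B|-2$ matches inside the halves of $B$ with fair coin flips. This shows that the law of $(i,j)$ is within total variation distance $(|B|-2)S/C$ of the uniform law on $B_1\times B_2$. Moreover,
$$\left|\gamma_{ij}-\frac{(s_i-s_j)^2}{4C}\right|=\frac{(s_i-s_j)^2\,|s_i+s_j|}{4C(w_i+w_j)}\le\frac{2S^3}{C^2}.$$
Let $\Delta(B)$ be the uniform average of $(s_i-s_j)^2$ over $B_1\times B_2$. The two estimates give
$$\left|g(B)-\frac{\Delta(B)}{4C}\right|\le\frac{2|B|S^3}{C^2}.$$
Replacing each $g(B)$ by $\Delta(B)/(4C)$ therefore changes (4) by at most $\sum_{r=1}^k2^{r+1}S^3/C^2\le4mS^3/C^2$.

Finally,
$$|B|\Delta(B)=2\sum_{j\in B}s_j^2-\frac{8s(B_1)s(B_2)}{|B|}
=2\sum_{j\in B}s_j^2-4J(B)+2J(B_1)+2J(B_2).$$
Summed over all blocks with $|B|\ge2$, the terms $J(B_1)+J(B_2)$ total $I(\tau)-J(Q)+\sum_j s_j^2$. Hence
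$$\sum_{|B|\ge2}|B|\Delta(B)=2\Big((k+1)\sum_js_j^2-J(Q)-I(\tau)\Big),$$
which proves (3). ∎

### 2.3 Isolating the instance

Let $Q$ be the $m$ players from Lemma 4. Set
$$S=1+\max_{j\in Q}|s_j|,\qquad C=128m^3S^3,\qquad T=2^{11}m^3C^3,\qquad \eta=\frac1{32mC}.$$
Construct the following instance with $n=4m=2^h$ players. Note that $h\le m$.

| Players | Number | Strength |
|---|---|---|
| favorite $v$ | $1$ | $2T$ |
| rival $u$ | $1$ | $T$ |
| set $X$ | $m-1$ | $C+S$ |
| set $Q$ | $m$ | $C+s_j$ |
| set $Y$ | $2m-1$ | $C-S$ |

Call the players in $X\cup Q\cup Y$ *ordinary*. Give the members of $X$ score $S$, and the members of $Y$ score $-S$.

Fix a bracket $\sigma$, and let $r$ be the round in which $u$ and $v$ would meet. Let $V_i$ be the block of size $2^{i-1}$ that supplies $v$'s opponent in round $i$. For $i<r$, define $U_i$ in the same way for $u$. The blocks $V_i$ ($i\ne r$) and $U_i$ ($i<r$) partition the ordinary players. Put
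$$\Phi(\sigma)=\sum_{i<r}e(U_i)-\sum_{i\ne r}e(V_i).$$

**Lemma 6.** Every bracket satisfies $\big|3T(\mathrm{win}(\sigma)-\frac23)-\Phi(\sigma)\big|\le\eta$.

*Proof.* Put
$$\theta=\frac{2hC}{T},\qquad x=\frac1{2T}\sum_{i\ne r}e(V_i),\qquad y=\frac1T\sum_{i<r}e(U_i).$$
Ordinary strengths are at most $2C$, so $0\le x,y\le\theta\le1$.

Nonnegative numbers $z_i$ with sum $z$ satisfy
$$1-z\le\prod_i(1+z_i)^{-1}\le(1+z)^{-1}\le1-z+z^2.$$
Let $\alpha$ be the probability that $v$ would beat the winners of all $V_i$ with $i\ne r$. Let $\beta$ be the probability that $u$ wins $V_r$. Apply the inequality conditionally on the opponents and take expectations. This gives
$$1-x\le\alpha\le1-x+\theta^2,\qquad 1-y\le\beta\le1-y+\theta^2.$$

The favorite beats $u$ with probability $2/3$, and loses to any ordinary player with probability at most $\theta$. So the probability $\zeta$ that $v$ beats the winner of $V_r$ is within $(1-\beta)\theta\le\theta^2$ of $1-\beta/3$. Thus $|\zeta-(2+y)/3|\le\frac43\theta^2$.

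By independence, $\mathrm{win}(\sigma)=\alpha\zeta$. This is within $\frac73\theta^2$ of
$$\frac{(1-x)(2+y)}3=\frac23+\frac{\Phi(\sigma)}{3T}-\frac{xy}3.$$
The quantity in the lemma is therefore at most $9T\theta^2=36h^2C^2/T\le\eta$. ∎

Call a bracket *isolating* if $\{v\}\cup Y$ is one half, and $\{u\}\cup X$ and $Q$ are the two remaining quarters. Put
$$\Phi_1=(h-2)(C+S)-(h-1)(C-S).$$

**Lemma 7 (isolation).** Every bracket maximizing $\Phi$ is isolating, and
$$\max_\sigma\Phi(\sigma)=\Phi_1+\max_\tau e(\tau),$$
where $\tau$ ranges over the brackets on $Q$.

*Proof.* An isolating bracket that induces $\tau$ on $Q$ has $\Phi=\Phi_1+e(\tau)$. By (2), this is at least
$$\Phi_0:=\Phi_1+C+s(Q)/m.$$
It suffices to show that every other bracket has $\Phi<\Phi_0$.

Suppose $r<h$. Then $\Phi$ adds at most $h-2$ terms, each at most $C+S$. It subtracts $h-1$ terms, each at least $C-S$. Hence $\Phi\le\Phi_1<\Phi_0$.

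Now suppose $r=h$. For each ordinary player $j$, put $\lambda_j=1/|U_i|$ if $j\in U_i$, and $\lambda_j=-1/|V_i|$ if $j\in V_i$. By (2),
$$\Phi\le\sum_j\lambda_js_j+\frac{2h^2S^2}{C}<\sum_j\lambda_js_j+\frac1m. \tag{5}$$
The multiset of coefficients $\lambda_j$ does not depend on the bracket:

- the $m-1$ ordinary positions in $u$'s quarter have $\lambda_j\ge2/m$;
- the $m$ positions in the adjacent quarter have $\lambda_j=1/m$;
- the $2m-1$ ordinary positions in $v$'s half have $\lambda_j<0$.

Write
$$\sum_j\lambda_js_j=\frac1m\sum_js_j+\sum_j\Big(\lambda_j-\frac1m\Big)s_j.$$
The first sum on the right is constant. Each term of the second is at most $|\lambda_j-1/m|\,S$.

Equality holds in every term exactly when $X$ fills the ordinary positions of $u$'s quarter and $Y$ fills those of $v$'s half. That is the isolating case, and then $\sum_j\lambda_js_j=\Phi_0$. Otherwise some term falls short by at least $1/m$, since scores are integers. Then (5) gives $\Phi<\Phi_0$. ∎

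### 2.4 Completing the proof

The error in (3) is at most $\eta$, and $1/(2mC)=16\eta$. Lemmas 5–7 therefore give
$$\Big|3T\big(\mathrm{OPT}-\tfrac23\big)-\big(\Phi_1+\kappa-16\eta\min_\tau I(\tau)\big)\Big|\le2\eta.$$
Set
$$t=\frac23+\frac{\Phi_1+\kappa-16\eta I_0-2\eta}{3T}.$$
By Lemma 4, a yes-instance of N3DM gives $\mathrm{OPT}\ge t$. A no-instance gives $\mathrm{OPT}\le t-8\eta/(3T)$.

The numbers $S$, $C$, $T$, $1/\eta$ and the denominator of $t$ are all polynomially bounded in $n$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1 Isolating many instances at once

The *binomial tree* $\mathcal B_h$ has the subsets of $\{0,\dots,h-1\}$ as vertices. Its root is $\varnothing$, and the parent of $W\ne\varnothing$ is $W\setminus\{\min W\}$. Thus $W$ has depth $|W|$, and its subtree is a copy of $\mathcal B_{\min W}$. The tree $\mathcal B_r$ has $2^r$ vertices and height $r$.

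Given an outcome of a bracket, draw an arc from the winner to the loser of every match. The result is a spanning copy of $\mathcal B_h$ rooted at the champion. Conversely, every such copy describes an outcome of some bracket [6]. The probability of the outcome is the product of $P$ over its arcs.

A *system* of size $m$ consists of disjoint linearly ordered sets $A,U,Z$, of sizes $m,2m,m$, and weights
$$\omega:(A\times U)\cup(U\times Z)\to[0,1].$$
On each of the two rectangles, $\omega$ must be nondecreasing in its first argument and nonincreasing in its second. We call larger elements *stronger*.

A *packing* partitions $A\cup U\cup Z$ into $m$ quadruples $(a,x,y,z)\in A\times U\times U\times Z$. We call $x$ the *active* element of its quadruple. The value of the packing is
$$\prod_{(a,x,y,z)}\omega(a,x)\,\omega(a,y)\,\omega(x,z).$$
Let $\mathrm{val}$ be the maximum value of a packing. Note that the arcs $ax$, $ay$, $xz$ form a copy of $\mathcal B_2$.

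**Lemma 8.** Given a system and an integer $N\ge1$, one can construct a monotone instance with $n\ge4mN$ and $n=O(mN\log(2mN))$ such that
$$\mathrm{OPT}=2^{1-n}\,\mathrm{val}^N.$$
Every entry is $0$, $\frac12$, $1$, $\omega/2$ or $1-\omega/2$ for some weight $\omega$ of the system. The construction takes time polynomial in $N$ and the encoding length of the system.

*Proof.* **Players.** Take the least $h\ge3$ with $2^{h-3}/(h-2)\ge mN$. Then $n=2^h$ satisfies the stated bounds. The tree $\mathcal B_h$ has $\binom{h-3}{d-1}$ four-vertex subtrees rooted at depth $d$. Choose $d\ge1$ for which this number is at least $mN$.

The players are the vertices of a fixed copy of $\mathcal B_h$, called the *template*. The favorite is its root. The *level* $\ell(x)$ of a player is its depth in the template.

List the subtrees rooted at depth $d$ in nondecreasing order of size. Cut this list into consecutive groups $F_0,F_1,\dots,F_{N+1}$, so that each of $F_1,\dots,F_N$ consists of $m$ four-vertex subtrees. The first and last groups may be empty. Regard the groups as sets of players. Put $g(x)=i$ for $x\in F_i$, and $g(x)=N+2$ when $\ell(x)<d$.

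For $1\le i\le N$, identify levels $d,d+1,d+2$ of $F_i$ with copies of $A,U,Z$, respectively. Order all players from weakest to strongest by increasing level, then by increasing $g$, and then by the orders of the system. Break remaining ties arbitrarily.

**Probabilities.** For $x\prec y$, put $P(x,y)=1/2$ if the levels are equal, and $P(x,y)=0$ if they differ by at least two. If $\ell(y)=\ell(x)+1$, put
$$P(x,y)=\begin{cases}
0&\text{if }g(x)<g(y),\\
\omega(x,y)/2&\text{if }g(x)=g(y)\in\{1,\dots,N\},\\
1/2&\text{otherwise.}
\end{cases}$$
On pairs $x\preceq y$, these entries are nondecreasing in $x$, nonincreasing in $y$, and equal to $1/2$ on the diagonal. Setting $P(y,x)=1-P(x,y)$ therefore gives a monotone matrix.

**First count: levels are forced.** Consider an outcome of positive probability in which the favorite wins, and let $\mathcal T$ be its tree. The level rises by at most one along each arc. Hence
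$$\ell(x)\le\operatorname{depth}_{\mathcal T}(x)\quad\text{for every }x.$$
Both sides have the same sum over all players, because $\mathcal T$ is isomorphic to the template. So equality holds for every $x$, and every arc goes from one level to the next.

In particular, every match is won by the player of lower level. Each bracket thus has at most one positive-probability outcome in which the favorite wins. It follows that $\mathrm{OPT}$ is the maximum product of arc probabilities over the spanning copies of $\mathcal B_h$ rooted at the favorite.

**Second count: groups are isolated.** The index $g$ cannot increase along an arc of $\mathcal T$. Fix $i$, put $F_{\ge i}=F_i\cup\dots\cup F_{N+1}$, and let $k$ be the number of level-$d$ players in $F_{\ge i}$.

Every member of $F_{\ge i}$ has its depth-$d$ ancestor in $F_{\ge i}$. So the subtrees of $\mathcal T$ rooted at these $k$ players cover $F_{\ge i}$. By construction, $|F_{\ge i}|$ is the total size of the $k$ largest subtrees rooted at depth $d$. These $k$ subtrees therefore contain no other players.

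Taking differences, each $F_i$ is exactly the union of the subtrees rooted at its own level-$d$ players. For $1\le i\le N$, these are $m$ binomial trees of height at most two with $4m$ vertices in total. Each is therefore a copy of $\mathcal B_2$, and together they form a packing. All other arcs of $\mathcal T$ have probability $1/2$. Thus $\mathrm{OPT}\le2^{1-n}\mathrm{val}^N$.

For the reverse inequality, take the template and replace the arcs inside each of $F_1,\dots,F_N$ by those of an optimal packing. The result is a copy of $\mathcal B_h$ whose arc product is $2^{1-n}\mathrm{val}^N$. ∎

### 3.2 A hard system

**Lemma 9.** Given a formula with $q$ clauses of three literals each, put $m=6q$ and let $K\ge4m/\delta$ be an integer. One can construct in polynomial time a system of size $m$ and a rational $\Lambda>0$ such that:

- $\mathrm{val}=\Lambda$ if the formula is satisfiable;
- $\mathrm{val}\le(1-1/K)\Lambda$ otherwise.

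All weights lie in $\{0\}\cup[1-\delta,1]$ and are multiples of $K^{-3}$.

*Proof.* For each of the $3q$ literal occurrences $o$, put elements $a_o^+,a_o^-$ in $A$, and elements $p_o^+,p_o^-,u_o^0,u_o^1$ in $U$. The element $u_o^\beta$ represents giving value $\beta$ to the variable of $o$.

**The consistency graph.** Define a bipartite graph $H$ between $A$ and $U$. Order the occurrences of each variable cyclically, and let $o'$ be the successor of $o$. Join
$$a_o^+\ \text{ to }\ p_o^+,\,u_o^0,\,u_o^1,\qquad\qquad a_o^-\ \text{ to }\ p_o^-,\,u_o^0,\,u_{o'}^1.$$
After the elements $p_o^\pm$ are deleted, each variable contributes one even cycle. This cycle has two perfect matchings. One matches every $a_o^+$ of the variable to $u_o^0$, and the other matches every $a_o^+$ to $u_o^1$.

**Weights on $U\times Z$.** Divide $U$ into classes $U_0,\dots,U_{2q+1}$, listed from strongest to weakest:

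- $U_0$ consists of all $p_o^-$;
- $U_{2j-1}$ consists of the three elements $u_o^\beta$ such that $o$ lies in clause $j$ and $\beta$ satisfies its literal;
- $U_{2j}$ consists of the other three elements $u_o^\beta$ of clause $j$;
- $U_{2q+1}$ consists of all $p_o^+$.

Let $Z$ have classes $Z_0,\dots,Z_{2q}$, also listed from strongest to weakest, with
$$|Z_0|=3q,\qquad|Z_{2j-1}|=1,\qquad|Z_{2j}|=2\qquad(1\le j\le q).$$
Order each class arbitrarily. For $x\in U_i$ and $z\in Z_{i'}$, let $\omega(x,z)$ be $1$ if $i\le i'$, and $0$ otherwise. These weights have the required monotonicity.

By Hall's theorem, an $m$-element set $E\subseteq U$ can be matched to $Z$ using pairs of weight one exactly when
$$|E\cap(U_0\cup\dots\cup U_i)|\ge|Z_0\cup\dots\cup Z_i|\qquad(0\le i\le2q). \tag{6}$$

Call a packing *good* if all its $A$–$U$ pairs are edges of $H$ and all its $U$–$Z$ pairs have weight one. We claim that a good packing exists exactly when the formula is satisfiable.

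In a good packing, each $p_o^\pm$ is grouped with its only neighbor $a_o^\pm$. The remaining $A$–$U$ pairs form perfect matchings of the variable cycles. Give a variable the value $\beta$ if its elements $a_o^+$ are matched to $u_o^\beta$.

No $p_o^+$ is active, since its weights to $Z$ are zero. Every $p_o^-$ is active, by (6) with $i=0$. The active set $E$ thus consists of $U_0$ and the elements $u_o^\beta$ that agree with the assignment.

For a set $E$ of this form, each $U_{2j-1}\cup U_{2j}$ contains exactly three members of $E$. So (6) holds with equality for even $i$. For $i=2j-1$, it says exactly that clause $j$ is satisfied. Hence a good packing yields a satisfying assignment. Conversely, a satisfying assignment determines the cycle matchings and a set $E$ satisfying (6), and so yields a good packing.

**Weights on $A\times U$.** We use the standard assignment-problem device of rescaling rows and columns. Order $A$ arbitrarily. Number $A$ from strongest to weakest by $i=1,\dots,m$, and number $U$ from weakest to strongest by $j=1,\dots,2m$. Let $\chi_{ij}$ be $0$ on edges of $H$ and $1$ on non-edges. Define
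$$\omega(i,j)=\Big(1-\frac iK\Big)\Big(1-\frac jK\Big)\Big(1-\frac{\chi_{ij}}K\Big).$$
Since $1-(i+1)/K\le(1-i/K)(1-1/K)$, this weight is nonincreasing in $i$, whatever $H$ is. The same holds for $j$. This is the required monotonicity. Also $\omega(i,j)\ge1-(3m+1)/K\ge1-\delta$.

In any packing, each element of $A$ occurs in two $A$–$U$ pairs, and each element of $U$ occurs in one. The first two factors therefore always contribute
$$\Lambda=\prod_{i=1}^m(1-i/K)^2\prod_{j=1}^{2m}(1-j/K).$$
A good packing has value $\Lambda$. Every other packing has value at most $(1-1/K)\Lambda$. ∎

### 3.3 Completing the proof

Take $K=\lceil4/\delta\rceil m$. Choose a constant integer $c\ge3$ with $(c-1)/(c+2)\ge1-\varepsilon$. Apply Lemma 8 to the system of Lemma 9 with $N=K^c$. For all sufficiently large formulas, $n\le K^{c+2}$.

If the formula is satisfiable, then $\mathrm{OPT}=2^{1-n}\Lambda^N$, a number computable in polynomial time. Otherwise $\mathrm{OPT}$ is smaller by a factor of at least
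$$(1-1/K)^{-N}>2^{N/K}=2^{K^{c-1}}\ge2^{n^{1-\varepsilon}}.$$
All entries lie in the stated set and have common denominator $2K^3\le n$. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

The greedy rule below is, as I recall, folklore from programming contests in a special case. We prove it in the generality needed.

Number the players $1,\dots,n$ from weakest to strongest, for example by sorting the row sums of $P$. Put $\rho(x)=\max\{y:P(x,y)>0\}$. The function $\rho$ is nondecreasing, and $x$ can beat another player $y$ exactly when $y\le\rho(x)$.

Read a tournament backwards from the final. We have $\mathrm{OPT}>0$ exactly when there is a *chain* of player sets
$$\{v\}=S_0\subset S_1\subset\dots\subset S_h$$
with bijections $\phi_i:S_i\to S_{i+1}\setminus S_i$ satisfying $\phi_i(x)\le\rho(x)$. A chain directly gives a bracket with positive winning probability.

Start with $G_0=\{v\}$. To form $G_{i+1}$ from $G_i$, let each $x\in G_i$ in turn add the largest integer at most $\rho(x)$ that is not yet present. Reject if the resulting set contains a nonpositive integer. If the algorithm completes $h$ steps without rejecting, it has built a chain.

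Conversely, suppose a chain $(S_i)$ exists. Write $W[y]$ for the number of elements of a set $W$ that are at most $y$. We prove by induction that
$$G_i[y]\le S_i[y]\quad\text{for all integers }y.$$
Taking $y=0$ then shows that the algorithm never rejects.

The case $i=0$ is clear. For the inductive step, fix $y$, and take the least $z\ge y$ with $z+1\notin G_{i+1}$. The integer $z+1$ was available throughout the step, so any $x$ that added an integer at most $z$ has $\rho(x)\le z$. The set $\{x:\rho(x)\le z\}$ is an initial segment of the players. The inductive hypothesis therefore gives
$$\begin{aligned}
G_{i+1}[z]&\le G_i[z]+|\{x\in G_i:\rho(x)\le z\}|\\
&\le S_i[z]+|\{x\in S_i:\rho(x)\le z\}|\ \le\ S_{i+1}[z].
\end{aligned}$$
All of $y+1,\dots,z$ belong to $G_{i+1}$, so
$$G_{i+1}[y]=G_{i+1}[z]-(z-y)\le S_{i+1}[z]-(z-y)\le S_{i+1}[y].$$
This completes the induction.

Suppose finally that all nonzero entries are at least $n^{-c}$. If $\mathrm{OPT}>0$, the bracket found has winning probability at least $n^{-c(n-1)}$. Since $\mathrm{OPT}\le1$, this is a $2^{O(n\log n)}$-approximation. If $\mathrm{OPT}=0$, every bracket is optimal. ∎

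## 5. What remains open

The gap in Theorem 1 is inverse polynomial, and the optimum in Theorem 2 is exponentially small. These results therefore do not exclude a polynomial-time approximation scheme for the Bradley–Terry model, or approximation within any fixed additive error for monotone matrices.

## References

1. H. Aziz, S. Gaspers, S. Mackenzie, N. Mattei, P. Stursberg, T. Walsh. Fixing a balanced knockout tournament. AAAI 2014.
2. V. Blažej, S. Gupta, M. S. Ramanujan, P. Strulo. On controlling knockout tournaments without perfect information. IPEC 2024.
3. M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
4. J. Horen, R. Riezman. Comparing draws for single elimination tournaments. *Operations Research* 33, 1985.
5. Y. Liu, J. Peng, Z. Wang, M. Xiao. The role of degrees and acyclic neighborhoods in the complexity of tournament fixing. arXiv, 2026.
6. V. Vassilevska Williams. Fixing a tournament. AAAI 2010.
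7. V. Vassilevska Williams. Knockout tournaments. In *Handbook of Computational Social Choice*, Cambridge University Press, 2016.
8. T. Vu, A. Altman, Y. Shoham. On the complexity of schedule control problems for knockout tournaments. AAMAS 2009.
9. M. Zehavi. Tournament fixing parameterized by feedback vertex set number is FPT. AAAI 2023.
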